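\documentclass[11pt,oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Crossingless shadow diagrams for surfaces in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected oriented surface in $\CP^2$ has a shadow diagram without crossings if and only if it is smoothly isotopic to a complex curve or an unknotted sphere with some number of trivial 1-handles added. Nothing is assumed about the genus of the surface or the shape of the diagram. This extends a theorem of Zupan on genus-minimizing surfaces of positive genus with hexagonal lattice diagrams, and it answers his question about hexagonal lattice diagrams that do not minimize genus. We also list all surfaces that admit hexagonal lattice diagrams: in degree $d\geq 3$ there are six, and in degrees $0$, $1$, and $2$ there is one of each genus. Finally, we identify the smoothing of every singular hexagonal lattice diagram.
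\end{abstract}

\maketitle

\section{Introduction}

A diagram with no crossings should describe a simple object. A knot drawn without crossings on a sphere is trivial, and one drawn without crossings on a Heegaard torus is a torus knot. In this paper we prove a statement of this kind for surfaces in $\CP^2$, where the simple objects turn out to be the complex curves.

Meier and Zupan showed that every surface $\K\subset\CP^2$ is described by a \emph{shadow diagram} $(\aaa,\bbb,\ccc)$, which consists of three families of arcs with common endpoints in the central torus $\Sigma$ of the standard trisection~\cite{MZ}. We call the diagram \emph{crossingless} if its arcs meet only at their endpoints. A crossingless diagram is a \emph{hexagonal lattice diagram} if it cuts $\Sigma$ into hexagons, each having a pair of opposite sides in each family. Let $\C_d$ be the smooth complex curve of degree $d>0$. Lambert-Cole and Meier found hexagonal lattice diagrams for $\C_d$~\cite{LCM}, and Zupan proved a converse.

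\begin{theorem}[{\cite[Theorem 1.1]{Z}}]\label{thm:zupan}
A surface in $\CP^2$ that has positive genus and minimizes genus in its homology class admits a hexagonal lattice diagram if and only if it is isotopic to some $\C_d$.
\end{theorem}

We remove both hypotheses on the genus, as well as the requirement that the diagram be hexagonal. Let $\C_0$ be the unknotted 2-sphere, and let $\C_{-d}$ be $\C_d$ with the opposite orientation. For $h\geq0$, let $\C_{d,h}$ be the connected sum of $\C_d$ with $h$ unknotted tori in $S^4$. We call a surface \emph{standard} if it is smoothly isotopic to some $\C_{d,h}$. A standard surface is determined by its degree and genus.

\begin{theorem}\label{thm:main}
A connected oriented surface in $\CP^2$ admits a crossingless shadow diagram if and only if it is standard.
\end{theorem}

In particular, every hexagonal lattice diagram describes a standard surface, which answers \cite[Question 6.4]{Z} affirmatively. We can say exactly which surfaces arise.

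\begin{theorem}\label{thm:hex}
A connected oriented surface in $\CP^2$ admits a hexagonal lattice diagram if and only if it is isotopic to $\C_{d,h}$, where either $|d|\leq2$ and $h$ is arbitrary, or $|d|\geq3$ and
\[ h\in\{\,0,\ |d|-2,\ |d|-1,\ 2|d|-2,\ 2|d|-1,\ 3|d|\,\}.\]
\end{theorem}

The genus-minimizing case now includes the spheres that were left open in \cite[Remark 2.10]{Z}.

\begin{corollary}\label{cor:min}
If a connected oriented surface $\K\subset\CP^2$ of degree $d$ minimizes genus in its homology class, then the following are equivalent:
\begin{enumerate}
\item $\K$ is isotopic to $\C_d$;
\item $\K$ admits a hexagonal lattice diagram;
\item $\K$ admits a crossingless shadow diagram.
\end{enumerate}
\end{corollary}

The symplectic isotopy problem asks whether every symplectic surface in $\CP^2$ is symplectically isotopic to a complex curve. The answer is yes in degrees at most $17$~\cite{ST}. Lambert-Cole characterized symplectic surfaces among the genus-minimizing ones by their shadow diagrams~\cite{LC}, and Zupan combined this with Theorem~\ref{thm:zupan} to restate the problem combinatorially. By Corollary~\ref{cor:min}, a symplectic surface is smoothly isotopic to a complex curve as soon as the crossings can be removed from its diagram by any means. We do not show that they always can be, and so we do not settle the symplectic isotopy problem.

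Zupan also proposed studying hexagonal tilings whose three associated torus links need not be unlinks \cite[Question 6.5]{Z}. Coning the links that are not unlinks gives a singular surface. Our argument applies to its smoothing.

\begin{theorem}\label{thm:sing}
Replacing each cone in the surface of a singular hexagonal lattice diagram by the fiber surface of its torus link yields a standard surface.
\end{theorem}

Apart from~\cite{Z}, the closest earlier result is due to Joseph, Meier, Miller, and Zupan. They proved that a surface in $S^4$ is unknotted if two of the three pairs in one of its shadow diagrams are crossingless \cite[Theorem 3.3]{JMMZ}. From their proof we take the idea of placing most of the surface in a 3-manifold and compressing it there. That idea goes back to Hosokawa and Kawauchi~\cite{HK} and Livingston~\cite{Liv}; see also~\cite{KMY}. In $\CP^2$, the diagram can contain essential curves, and most of our work concerns the disks that they bound. Our pictures of surfaces lying over trees in the moment triangle are in the spirit of Mikhalkin's pair-of-pants decompositions~\cite{Mik}. Unlike the proof of Theorem~\ref{thm:zupan}, ours uses neither the Thom conjecture nor the known cases of the symplectic isotopy problem.

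\subsection{Layout of the paper}
Section~\ref{sec:prelim} builds a model for the surface of a crossingless diagram. Section~\ref{sec:tools} develops moves that simplify a surface lying mostly in a 3-manifold. We prove Theorems~\ref{thm:main} and~\ref{thm:sing} in Section~\ref{sec:proof}, and Theorem~\ref{thm:hex} and Corollary~\ref{cor:min} in Section~\ref{sec:hex}. Section~\ref{sec:questions} collects some questions.

\section{Preliminaries and models for crossingless diagrams}\label{sec:prelim}

All surfaces are oriented, and isotopies are smooth. Our models have corners, which we round without comment. A \emph{stabilization} of a surface is the result of attaching finitely many 1-handles (possibly none), compatibly with the orientation. Such a handle is determined up to isotopy by the homotopy class of its core arc, with the ends of the arc free to move on the boundary of a tubular neighborhood of the surface~\cite{Boy,BS}.

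\begin{lemma}\label{lem:stab}
A stabilization of a standard surface is standard. In particular, a surface bounding a handlebody is standard.
\end{lemma}

\begin{proof}
The fundamental group of $\CP^2-\C_d$ is cyclic and generated by a meridian. By van Kampen's theorem, the same holds for $\C_{d,h}$. So there is only one homotopy class of core arcs, and attaching a handle to $\C_{d,h}$ gives $\C_{d,h+1}$. The boundary of a handlebody is a stabilization of $\C_0$.
\end{proof}

\subsection{Shadow diagrams}
Let $\mu:\CP^2\to\Delta$ be the moment map onto a triangle. With indices modulo 3, let $e_j$ be the side of $\Delta$ where $z_j=0$, let $v_j=e_j\cap e_{j+1}$, and let $o$ be the center. The preimage of the interior of $\Delta$ is $\Sigma\times\operatorname{int}\Delta$, where $\Sigma=\mu^{-1}(o)$. The curves in $\Sigma$ that collapse over $e_1$, $e_2$, $e_3$ are $\alpha$, $\beta$, $\gamma$, oriented so that
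\[ \alpha+\beta+\gamma=0,\qquad \la\alpha,\beta\ra=\la\beta,\gamma\ra=\la\gamma,\alpha\ra=1.\]
The solid torus $H_j$ lies over the segment from $o$ to the midpoint of $e_j$. These solid tori cut $\CP^2$ into three 4-balls, the \emph{sectors} $X_j\supset\mu^{-1}(v_j)$. Permuting the homogeneous coordinates realizes every symmetry of $\Delta$ by a diffeomorphism isotopic to the identity.

The preimage of an arc from $e_j$ to $e_{j+1}$ is a 3-sphere. It bounds a ball on the side containing $v_j$, and a disk bundle over the line $z_{j+2}=0$ on the other side.

A shadow diagram consists of three families $\aaa,\bbb,\ccc$ of $b$ disjoint arcs in $\Sigma$ with the same $2b$ endpoints. Pushing them into $H_1,H_2,H_3$ must give an unlink in each $\pd X_j$. The surface $\K$ is obtained by capping these unlinks with trivial (that is, boundary parallel) disks in the sectors, and such disks are unique up to isotopy rel boundary~\cite{Liv,MZ}. An orientation of $\K$ orients all arcs from negative to positive endpoints.

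Suppose the diagram is crossingless, so that $\Gamma=\aaa\cup\bbb\cup\ccc$ is an embedded trivalent graph. It contains three oriented multicurves
\[ L_1=\aaa\cup-\bbb,\qquad L_2=\bbb\cup-\ccc,\qquad L_3=\ccc\cup-\aaa.\]
The edges of $\Gamma$ that are not in $L_j$ are the \emph{rungs} of $L_j$. As in~\cite{Z}, write
\[ [L_1]=p_1\alpha+q_1\beta,\qquad [L_2]=p_2\beta+q_2\gamma,\qquad [L_3]=p_3\gamma+q_3\alpha.\]
These classes sum to zero, so there is an integer $d$ with
\begin{equation}\label{eq:d}
q_1+p_2=q_2+p_3=q_3+p_1=d.
\end{equation}

Given three arcs $y_1,y_2,y_3\subset\operatorname{int}\Delta$ that form a tripod, the \emph{tripod surface} of $\Gamma$ is
\[ Q(\Gamma)=(L_1\times y_1)\cup(L_2\times y_2)\cup(L_3\times y_3).\]
We call the arcs \emph{legs}. Every edge of $\Gamma$ lies in exactly two of the $L_j$, so $Q(\Gamma)$ is a surface.

\begin{lemma}\label{lem:model}
Let $y_j$ run from $o$ toward $v_j$. Then $\K$ is isotopic to the union of $Q(\Gamma)$ with a system of trivial disks in each sector.
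\end{lemma}

\begin{proof}
Choose a small map $f:\Sigma\to\R^2$ that vanishes at the vertices of $\Gamma$ and points toward the midpoints of $e_1$, $e_2$, $e_3$ along the open arcs of $\aaa$, $\bbb$, $\ccc$, respectively. The shear $(x,w)\mapsto(x,w+f(x))$, cut off away from $w=o$, is isotopic to the identity. It takes the given union to a surface that meets $H_1,H_2,H_3$ in pushoffs of $\aaa,\bbb,\ccc$ and meets each sector in trivial disks.
\end{proof}

\subsection{Lattices}
A \emph{lattice} is a graph $\Gamma\subset\Sigma$ with the combinatorics of a hexagonal lattice diagram, but with no requirement that the $L_j$ be unlinks. Each of its multicurves consists of coherently oriented essential curves, and the lattice is determined up to isotopy by their homology classes \cite[Section 2]{Z}. If $L$ is one of the multicurves and the other two have classes $A$ and $B$, we say that $(\Gamma,L)$ has \emph{type} $(A,B)$. The signs of $A$ and $B$ may be changed simultaneously.

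Any two linearly independent classes $A,B$ occur, as the following model shows. Identify $\Sigma$ with $H_1(\Sigma;\R)/H_1(\Sigma;\Z)$, and define maps to $\R/\Z$ by $\xi=\la\cdot,A\ra$ and $\eta=-\la\cdot,B\ra$. Let $L=\{\xi-\eta=\frac12\}$. For $0<\lambda<1$, let $\Gamma_\lambda$ be the union of $L$ with the preimage of the segment
\[ \{(s\lambda,\ s(\lambda-1)):|s|\leq\tfrac12\}\]
under the covering map $(\xi,\eta):\Sigma\to\R^2/\Z^2$. Then $\Gamma_\lambda$ is the preimage of a theta graph with one hexagonal face, and $(\Gamma_\lambda,L)$ has type $(A,B)$. Let $L_A$ and $L_B$ be its other two multicurves. The part of its tripod surface over the two corresponding legs is
\[ R(\Gamma_\lambda)=(L_A\times[-1,0])\cup(L_B\times[0,1])\subset\Sigma\times[-1,1].\]

\begin{lemma}\label{lem:fibration}
The complement of $L\times\{0\}$ in $\Sigma\times[-1,1]$ fibers over the circle. The fibration restricts to $\xi$ and $\eta$ on the two boundary tori, and the closure of a fiber is isotopic to $R(\Gamma_\lambda)$.
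\end{lemma}

\begin{proof}
The zero set of $g=(1-t)e^{2\pi i\xi}+(1+t)e^{2\pi i\eta}$ is $L\times\{0\}$. The flow on $\Sigma$ that increases both $\xi$ and $\eta$ at unit speed multiplies $g$ by $e^{2\pi is}$ at time $s$. Hence $\arg g$ is a fibration. At $t=0$ we have $g=2e^{\pi i(\xi+\eta)}\cos\pi(\xi-\eta)$, so the closure of $\{g>0\}$ meets this level in $\Gamma_{1/2}$. For $t<0$, it meets the level in the multicurve
\[ 2\pi\xi=-\arg\big(1-t+(1+t)e^{2\pi i(\eta-\xi)}\big).\]
This multicurve moves by an isotopy from $\{\xi=0\}$ to $L_A$ as $t$ increases to $0$. The levels $t>0$ are symmetric.
\end{proof}

Suppose two lattices share the multicurve $L$ and have types $(A,B)$ and $(A',B')$. We call them \emph{compatible} if some nonzero $v\in H_1(\Sigma;\R)$ satisfies
\[ \la v,A\ra\la v,B\ra\geq0\qquad\text{and}\qquad\la v,A'\ra\la v,B'\ra\geq0.\]

\begin{lemma}\label{lem:rungs}
Two compatible lattices can be isotoped, preserving $L$, so that the rungs of $L$ in one are disjoint from the rungs of $L$ in the other.
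\end{lemma}

\begin{proof}
We may assume $L$ is as in the model. An isotopy of $\Sigma$ that returns $L$ to itself can be corrected by a translation so as to preserve $L$ throughout. So we may take the lattices to be translates of models $\Gamma_\lambda$ and $\Gamma'_{\lambda'}$. As $\lambda$ ranges over $[0,1]$, the rungs of $\Gamma_\lambda$ take every direction $v$ with $\la v,A\ra\la v,B\ra\geq0$. Thus for some $\lambda,\lambda'\in[0,1]$, both families of rungs are parallel to $v$ and span the annuli of $\Sigma-L$. A generic translation of one family in the direction of $L$ makes them disjoint. They stay disjoint when $\lambda$ and $\lambda'$ are perturbed into $(0,1)$.
\end{proof}

\subsection{Filling the sectors}\label{sub:fill}
We now choose convenient trivial disks in Lemma~\ref{lem:model}. We describe them in $X_1$; the other sectors are symmetric. First, cap the inessential components of $L_1$ with disks in level tori over $y_1$, starting with the innermost ones. The essential components continue along $y_1$, and there are two cases.

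The sector is \emph{meridional} if its essential curves are all parallel to $\alpha$ or all parallel to $\beta$, possibly with differing orientations. Accordingly we call it an \emph{$\alpha$-sector} or a \emph{$\beta$-sector}; if there are no essential curves, it is both. We extend $y_1$ to the side $e_1$ or $e_2$, respectively, and cap the curves with meridian disks of the solid torus over this leg.

Otherwise the sector is \emph{oblique}. Two parallel $(p,q)$-curves have linking number $\pm pq$, so in this case the unlink $L_1$ has exactly one essential component, and $p_1q_1\neq0$. We end $y_1$ at a new trivalent vertex, whose other two legs run to $e_1$ and $e_2$. At this vertex we place the tripod surface of a lattice of type $(p_1\alpha,q_1\beta)$ containing the essential curve, and we cap the two new legs with meridian disks. We call this filling a \emph{fork}; see Figure~\ref{fig:trees}. By Lemma~\ref{lem:fibration}, the part over the two new legs is a fiber surface for the $(p_1,q_1)$-torus knot in the 3-sphere over those legs. The knot is trivial, so the fork is a trivial disk.

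Now let $\Gamma$ be any lattice. Call its $j$th sector oblique if $p_jq_j\neq0$ and meridional otherwise. The same construction gives a connected surface $\K(\Gamma)$, in which each fork is a pushed-in fiber surface of a torus link. This is the surface in Theorem~\ref{thm:sing}. We also allow \emph{degenerate lattices}, in which $\Gamma$ is one essential curve, two of the $L_j$ equal this curve with opposite orientations, and the third is empty. The two nonempty multicurves have no rungs.

Fiber surfaces are unique up to isotopy. Hence inserting the trace of an isotopy of $\Sigma$ along a leg of a filling does not change that filling up to isotopy rel boundary. We will do this freely.

Finally, $\K$ meets the line $\mu^{-1}(e_1)$ at the centers of the meridian disks over $e_1$. The signed count of these is $p_1+q_3$. So the integer $d$ in~\eqref{eq:d} is the degree of $\K$, up to a sign fixed by orientation conventions.

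\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,every node/.style={font=\scriptsize}]
\foreach \x in {0,4.8,9.6}{
\begin{scope}[xshift=\x cm]
\draw[gray] (0,0)--(4,0)--(2,3.46)--cycle;
\node[below] at (0,0) {$v_1$}; \node[below] at (4,0) {$v_2$}; \node[above] at (2,3.46) {$v_3$};
\node at (.65,1.8) {$e_1$}; \node[below] at (2,0) {$e_2$}; \node at (3.35,1.8) {$e_3$};
\end{scope}}
\draw (2,1.15)--(.9,.52) (2,1.15)--(3.1,.52) (2,1.15)--(2,2.42);
\draw (3.1,0)--(3.1,.52)--(3.55,.78) (1.55,2.68)--(2,2.42)--(2.45,2.68);
\draw[ultra thick] (.9,0)--(.9,.52)--(.45,.78);
\node at (1.35,1.05) {$L_1$}; \node at (2.7,1.05) {$L_2$}; \node at (2.27,1.8) {$L_3$};
\begin{scope}[xshift=4.8cm]
\draw[ultra thick] (.8,1.386)--(1.6,0);
\draw (1.07,.92)--(2,2.42) (1.33,.46)--(3.1,.52);
\draw (3.1,0)--(3.1,.52)--(3.55,.78) (1.55,2.68)--(2,2.42)--(2.45,2.68);
\node at (1.85,1.6) {$L_3$}; \node at (2.3,.72) {$L_2$};
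\end{scope}
\begin{scope}[xshift=9.6cm]
\draw[ultra thick] (1.2,2.08)--(2.4,0);
\draw (1.44,1.664)--(1.6,2.77) (1.68,1.248)--(2.6,2.42) (1.92,.832)--(3.2,1.386) (2.16,.416)--(3.2,0);
\node at (1.72,2.2) {$\alpha$}; \node at (2.4,1.8) {$\gamma$}; \node at (2.75,.95) {$\gamma$}; \node at (3.05,.32) {$\beta$};
\end{scope}
\end{tikzpicture}
\caption{At left, the tree under a surface with three forks. The other two trees occur in the proof of Proposition~\ref{prop:lattice}. The arc $m$ is drawn thick.}
\label{fig:trees}
\end{figure}

\section{Tools for simplifying surfaces}\label{sec:tools}

\subsection{Three moves}
Let $m\subset\Delta$ be an arc that either joins two different sides or lies in the interior. Then $M=\mu^{-1}(m)$ is $S^3$ or $\Sigma\times I$. Choose a bicollar of $M$, and call its two halves \emph{inner} and \emph{outer}.

A closed surface $\K$, possibly disconnected, is \emph{presented} in $M$ if the following hold:
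\begin{itemize}
\item $F=\K\cap M$ is a compact surface, and $\Lambda=\pd F-\pd M$ is a link;
\item $\K$ misses the open inner collar;
\item $\K$ meets the outer collar in $\Lambda\times[0,1]$.
\end{itemize}
The pieces of $\K$ attached to $F$ along $\Lambda$ are its \emph{caps}. If $M=\Sigma\times I$, the surface may also continue beyond the two ends of $M$.

Simplifying $F$ may disconnect $\K$, so we need to keep track of where handles are attached. An \emph{inner handle} is a 1-handle, compatible with the orientation, whose core has its ends on $F$ and its interior in the open inner collar. Let $\Ss(\K)$ be the set of isotopy classes of connected surfaces obtained from $\K$ by attaching any number of inner handles. Let $\Ss(\emptyset)$ consist of the boundaries of handlebodies.

We write $\K\to\K'$ if $\Ss(\K)\subset\Ss(\K')$. This relation is transitive. If $\K$ is connected and $\K\to\K'$, then $\K$ is a stabilization of $\K'$ when $\K'$ is nonempty, and $\K$ is standard when $\K'$ is empty.

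\begin{lemma}\label{lem:moves}
We have $\K\to\K'$ in each of the following cases.
\begin{enumerate}
\item $\K'$ is obtained from $\K$ by an ambient isotopy that preserves $M$ and its two sides.
\item $\K'$ is obtained by surgering $F$ along a disk in $M$ that meets $F$ only in its boundary.
\item $\K'=\K-U$ for a component $U$ of $\K$ with the following properties. It bounds a handlebody $V$ that misses $\K'$ and the open inner collar, the surface $U\cap F$ is connected, and $\pi_1(U\cap F)\to\pi_1(V)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) is clear. In case (2), $\K$ is obtained from $\K'$ by attaching a handle in $M$, and we can push this handle into the inner collar.

In case (3), attach inner handles to $\K$ to get a connected surface $\widehat\K$. If $\K'$ is empty, then $\widehat\K$ bounds the union of $V$ and the handles, which is a handlebody. Otherwise, some handle joins $U$ to $\K'$. The union of $V$ with the handles that meet it is a thickened graph attached to $\K'$. Collapsing a maximal tree of this graph along that handle shows that $\widehat\K$ is obtained from $\K'$ by attaching 1-handles whose cores run through $V$ and the inner collar. By hypothesis, each segment of a core in $V$ can be homotoped within $V$ into $U\cap F$, and from there into the inner collar. These homotopies miss $\K'$. So all the handles are isotopic to inner handles.
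\end{proof}

In particular, (3) lets us delete a sphere of $F$ that bounds a ball in $M$ missing the rest of $F$.

We say that disk caps $D_1,\dots,D_n$ are \emph{trivial} if there are 3-balls $V_1,\dots,V_n$ on the outer side with the following properties. Each $V_i\cap M$ is a disk $E_i$, we have $\pd V_i=D_i\cup E_i$, and $V_i$ meets no caps other than $D_1,\dots,D_i$. The surface $F$ is allowed to pass through $E_i$. For example, the caps of the inessential curves on a leg leaving $m$ are trivial, when ordered from the innermost outward.

\begin{lemma}\label{lem:trivial}
If $\K$ has trivial caps $D_1,\dots,D_n$, then $\K\to\K'$, where $\K'$ has the same caps as $\K$ except that $D_1,\dots,D_n$ are omitted.
\end{lemma}

\begin{proof}
It suffices to remove $D_1$. The interior of $E_1$ misses $\Lambda$. So outside a neighborhood of $\pd E_1$, the intersection $F\cap E_1$ is an oriented 1-manifold whose boundary lies on the boundary of that neighborhood. It follows that $F$ and $E_1$ induce the same framing on $\pd E_1$. After an isotopy, $F$ meets the interior of $E_1$ only in circles. We remove these by surgeries, starting with circles that are innermost in $E_1$. One more surgery, along a parallel copy of $E_1$, splits off a component of $F$ that is isotopic to $E_1$. Its union with $D_1$ bounds $V_1$, and we delete this sphere by Lemma~\ref{lem:moves}(3).
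\end{proof}

The next lemma is the familiar uniqueness of fiber surfaces. Let $Y$ be the exterior of $\Lambda$ in $M$.

\begin{lemma}\label{lem:fiber}
Suppose $\pd Y\neq\emptyset$, that $F$ meets each component of $\pd Y$ in one essential curve, and that $F$ is homologous in $H_2(Y,\pd Y)$ to a fiber $F_0$ of a fibration $Y\to S^1$. Then $F_0$ is connected and $\K\to\K'$, where $\K'$ is obtained by replacing $F$ with $F_0$. Outside $M$, the surface changes only by the trace of an isotopy.
\end{lemma}

\begin{proof}
The fiber also meets each boundary torus in one curve, so it is connected. Since $Y$ is irreducible, we may compress $F$ and delete spheres until $F$ is incompressible and has no sphere components. As $F$ is dual to the class of the fibration, each component lifts to the infinite cyclic cover $F_0\times\R$.

No component is closed, because $\pi_1(F_0)$ is free. A lifted component with boundary is nonzero in $H_2(F_0\times\R,\pd F_0\times\R)\cong\Z$, so it meets every boundary annulus. Hence $F$ is connected, and its projection to $F_0$ has degree one and is injective on $\pi_1$. Thus $F$ is properly homotopic to $F_0$, and therefore properly isotopic to it~\cite{Wal}. This isotopy extends to an isotopy of $M$ preserving $\Lambda$, and Lemma~\ref{lem:moves}(1) applies.
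\end{proof}

\subsection{Caps in a disk bundle}
Suppose that $M$ is the unit circle bundle of a disk bundle $\pi:N\to S$ lying on the outer side. We need two cases. In the first, $M=S^3$, and $N$ is a neighborhood of a projective line $S$. In the second, $M=\Sigma\times I$, and $N$ lies over a rectangle in $\Delta$ with one side on $m$ and the opposite side on $\pd\Delta$, so that $S$ is an annulus.

\begin{proposition}\label{prop:bundle}
Let $\K$ be connected and presented in $M$. Suppose that its caps are trivial caps and fibers of $N$, that no other part of $\K-M$ meets $N$, and that $F$ meets each component of $\pd M$ in one essential curve. Let $k$ be the intersection number of $F$ with a circle fiber of $M$.
\begin{enumerate}
\item If $k\neq0$, then $\K$ is a stabilization of a connected presented surface whose caps are coherently oriented fibers. Outside $N$, this surface differs from $\K$ only by the trace of an isotopy.
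\item If $M=S^3$, then $\K$ is standard.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trivial}, we may remove the trivial caps. Then $Y$ is a circle bundle over a planar surface $P\subset S$.

(1) Reversing the orientation of $\K$ if necessary, assume $k>0$. Then $\pd P\neq\emptyset$, since closed surfaces in $S^3$ are null-homologous. View $N$ as the unit disk bundle of a complex line bundle $\mathcal L$. The class in $H^1(Y)$ dual to $F$ takes the value $k$ on a fiber. It is therefore represented by $w\mapsto w^k/u(\pi(w))$ for some unit section $u$ of $\mathcal L^{k}$ over $P$. This map is a fibration. By Lemma~\ref{lem:fiber}, we may replace $F$ with the connected surface $\{w^k=u\}$.

Since $F$ meets the boundary of a neighborhood of each component of $\Lambda$ in a longitude, $u$ has winding number $\pm1$ about each puncture of $P$. The sign records the orientation of the cap. Extend $u$ to a section $\sigma$ over $S$, with $|\sigma|\leq1$ and with one transverse zero at each puncture. Then $\K\cap N$ is isotopic rel boundary to
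\[ Z(\sigma)=\{w\in N: w^k=\sigma(\pi(w))\}.\]
Indeed, near a zero, $Z(\sigma)$ is the graph $z=w^k$ or $\bar z=w^k$, and we flatten this graph onto the fiber $z=0$. Conversely, for any section with transverse zeros, $Z(\sigma)$ is isotopic in this way to a presented surface with one fiber cap at each zero.

Suppose $\sigma$ has two zeros of opposite signs. After a homotopy through sections with transverse zeros, we may assume that
\[ \sigma=x^2-t+iy\]
in suitable coordinates $(x,y)$ on a disk containing just these two zeros, where $t>0$ is small. We cancel the zeros by decreasing $t$ through $0$, cutting off the change near the boundary of the disk. This changes $Z(\sigma)$ by an isotopy, except near $x=y=w=0$.

Near that point, all the surfaces lie in the hypersurface $y=\operatorname{Im}w^k$, which has coordinates $(x,w)$. There they are the level sets
\[ x^2-\operatorname{Re}w^k=t.\]
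Perturbing $w^k$ to $w^k+\eps w$ turns the left side into a Morse function with $k-1$ critical points, all of index one. So the surface with $t>0$ is obtained from the surface with $t<0$ by attaching $k-1$ handles.

Repeat this until all zeros have the same sign. The resulting branched cover $Z(\sigma)\to S$ is connected. If $S$ is an annulus, this is because it has only one boundary curve over each end. If $S$ is a sphere, it is because $\mathcal L^k$ has degree $k$, so a zero remains, and the cover is totally ramified there.

(2) We may take $S=\{z_3=0\}$ and $\mathcal L=\mathcal O(1)$, with fiber coordinate $z_3$. If $k\neq0$, the proof of (1) shows that, up to orientation, $\K$ is a stabilization of $Z(\sigma)$ for a section $\sigma$ of $\mathcal O(|k|)$ with $|k|$ zeros, all positive. Any two such sections are homotopic through such sections: we can match their zeros by an isotopy of $S$, and every map $S^2\to\mathbb C^*$ is null-homotopic. We may thus take $\sigma=\eps(z_1^{|k|}+z_2^{|k|})$, and then $Z(\sigma)$ is a smooth complex curve. Lemma~\ref{lem:stab} finishes this case.

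Suppose $k=0$. If $\Lambda$ is empty, then $F$ compresses to spheres, and so $\K\to\emptyset$. Otherwise, compress $F$ in $Y=S^1\times P$ and delete spheres until it is incompressible. No component is a boundary parallel annulus, since $F$ has only one curve on each boundary torus. Hence $F$ is isotopic to a surface that is horizontal (transverse to the circle fibers) or vertical (a union of circle fibers) \cite[Section 1.2]{Hat}. Each component of a horizontal surface meets every boundary torus, so a horizontal $F$ would be connected and would have $k\neq0$.

Thus $F$ is vertical, lying over a union $\lambda\subset S$ of disjoint arcs and circles. The closed surface is then the boundary of $\pi^{-1}(\lambda)\subset N$, which is a disjoint union of balls and solid tori. We delete its components by Lemma~\ref{lem:moves}(3), and again $\K\to\emptyset$.
\end{proof}

\begin{corollary}\label{cor:legs}
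Let $m$ join $e_1$ to $e_2$, with $v_1$ on the inner side, and let $\K$ be connected and presented in $M$. Suppose the caps lie over disjoint legs from $m$ to $\pd\Delta$, and that each is a meridian disk or the cap of an inessential curve. If each of $e_1$ and $e_2$ contains the end of at most one leg, then $\K$ is standard.
\end{corollary}

\begin{proof}
The caps of inessential curves are trivial. A leg ending on $e_1$ cuts off a triangle with $m$ and $e_1$. Over this triangle, its meridian disks are parallel to meridian disks in $M$, so they are trivial as well. The same holds for $e_2$. The meridian disks over legs ending on $e_3$ are, after an isotopy, fibers of the disk bundle over the line $z_3=0$. Now apply Proposition~\ref{prop:bundle}(2).
\end{proof}

\subsection{Absorbing a vertex}
The last tool moves a trivalent vertex into $M$.

\begin{lemma}\label{lem:absorb}
Let $\K$ be presented in $M$, and let $y$ be a leg on the outer side from $x\in m$ to a trivalent vertex $x'$, carrying the multicurve $L$. Suppose that $\K$ is the tripod surface of a lattice $\Gamma$ near $x$ and of a lattice $\Gamma'$ near $x'$. Assume that the two lattices are compatible, or that $\Gamma$ is degenerate.

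Then $\K$ is isotopic to a presented surface in which $y$ is removed and the other two legs at $x'$ start from $m$. The surface $F$ changes only over a small neighborhood of $x$.
\end{lemma}

\begin{proof}
Isotopies of $\Sigma$ that preserve $L$ can be performed near $x$ and near $x'$ independently. So by Lemma~\ref{lem:rungs}, we may assume that the rungs of $L$ in $\Gamma'$ miss the rungs of $L$ in $\Gamma$.

Let $J\subset m$ be a short interval about $x$. Identify a neighborhood of $y$ on the outer side with $J\times[0,2]$, so that $x'=(x,1)$, and so that the other two legs at $x'$ first run along $J\times\{1\}$ and then turn outward. Over this neighborhood, the outer part of $\K$ is
\[ (L\times[0,1])\cup(R\times\{1\})\cup(\Lambda'\times[1,2]).\]
Here $R=R(\Gamma')\subset\Sigma\times J$, and $\Lambda'$ consists of the other two multicurves of $\Gamma'$, in two different level tori.

The surface $R$ has boundary $L\sqcup\Lambda'$, and it is a regular neighborhood in itself of the union of $L$ and its rungs in $\Gamma'$. So the displayed cobordism is isotopic to the following one. First attach thin bands to $L$ along these rungs, and then isotope the resulting link to $\Lambda'$ within $\Sigma\times J$.

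The surface $F$ meets $\Sigma\times\{x\}$ only in $\Gamma$, so the bands meet $F$ only along their attaching arcs. We can therefore lower them to level $0$ and add them to $F$. What remains on the outer side is the trace of an isotopy of links. Extend it to an ambient isotopy supported in $\Sigma\times J$, and apply that level by level to turn the trace into $\Lambda'\times[0,2]$. This replaces $F$ by a surface whose boundary contains $\Lambda'$ in place of $L$.
\end{proof}

\section{Crossingless diagrams determine standard surfaces}\label{sec:proof}

Throughout this section, $\K$ is connected and is modeled as in Subsection~\ref{sub:fill}. Either two of its sectors are meridional or two are oblique. We treat the first case directly, and we reduce the second to the case of a lattice.

\subsection{Two meridional sectors}\label{sub:merid}
Suppose $X_1$ is an $\alpha$-sector. We define an arc $m$ from $e_1$ to $e_2$. It follows the leg $y_1$ from $e_1$ to $o$, and then continues along $y_2$ as follows.
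\begin{itemize}
\item If $X_2$ is a $\beta$-sector, then $m$ follows $y_2$ all the way to $e_2$.
\item If $X_2$ is oblique, then $m$ follows $y_2$ to the fork and takes the leg to $e_2$.
\item Otherwise, $m$ leaves $y_2$ beyond the caps of the inessential curves and runs directly to $e_2$.
\end{itemize}
With $v_1$ on the inner side, $\K$ is presented in the 3-sphere over $m$. Its caps are the filling of $X_3$, together with any meridian disks of $X_2$ that lie over a leg ending on $e_3$.

\begin{proposition}\label{prop:merid}
If a crossingless diagram for $\K$ has two meridional sectors, then $\K$ is standard.
\end{proposition}

\begin{proof}
By symmetry, we may assume that the sectors are $X_1$ and $X_3$. If either is an $\alpha$-sector, then by another symmetry we may assume that $X_1$ is. Corollary~\ref{cor:legs} applies to the presentation just described.

Otherwise, $X_1$ is a $\beta$-sector and $X_3$ is a $\gamma$-sector, so $m=y_1\cup y_3$ runs from $e_2$ to $e_3$. Take the outer side to be the ball containing $\mu^{-1}(v_2)$. The caps form the trivial disk system of $X_2$, so Lemma~\ref{lem:trivial} removes all of them. The remaining closed surface in $S^3$ compresses to spheres. Hence $\K\to\emptyset$.
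\end{proof}

\subsection{Lattices}
The next proposition contains Theorem~\ref{thm:sing}.

\begin{proposition}\label{prop:lattice}
For every lattice $\Gamma$, possibly degenerate, the surface $\K(\Gamma)$ is standard.
\end{proposition}

\begin{proof}
Suppose first that some sector is meridional, as is always the case if $\Gamma$ is degenerate. By symmetry, assume that $X_1$ is an $\alpha$-sector, and that $L_1$ is empty in the degenerate case. Use the presentation from Subsection~\ref{sub:merid}. If $X_3$ is meridional, then Corollary~\ref{cor:legs} applies.

If $X_3$ is oblique, then its fork has type $(p_3\gamma,q_3\alpha)$. Unless $\Gamma$ is degenerate, $(\Gamma,L_3)$ has type $(p_1\alpha,[L_2])$, and $v=\alpha$ shows that the two lattices are compatible. In either case we absorb the fork by Lemma~\ref{lem:absorb}, and then Corollary~\ref{cor:legs} applies.

Now suppose all three sectors are oblique. The three numbers
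\[ p_1q_1q_2p_3,\qquad p_2q_2q_3p_1,\qquad p_3q_3q_1p_2\]
have product $(p_1q_1p_2q_2p_3q_3)^2>0$, so at least one of them is positive. After a cyclic permutation, assume $p_1q_1q_2p_3>0$. By~\eqref{eq:d}, we may define
\[ W=[L_2]+q_1\beta=d\beta+q_2\gamma=-p_3\gamma-d\alpha=-[L_3]-p_1\alpha.\]
Then
\begin{equation}\label{eq:W}
\la W,[L_2]\ra=-\la W,q_1\beta\ra=q_1q_2,\qquad \la W,[L_3]\ra=-\la W,p_1\alpha\ra=p_1p_3.
\end{equation}

Let $m$ be the union of the two legs of the first fork that end on $\pd\Delta$, with $v_1$ on the inner side. Then $\K(\Gamma)$ is presented in $M=S^3$. The lattices at the two ends of $y_1$ have types $(p_1\alpha,q_1\beta)$ and $([L_2],[L_3])$. By~\eqref{eq:W}, the vector $v=W$ shows that they are compatible, since both products equal $p_1q_1q_2p_3$. We absorb the central vertex by Lemma~\ref{lem:absorb}. Now $\Lambda$ consists of $L_3$ and $L_2$, lying in level tori over points $x_3,x_2\in m$, with $x_3$ nearer to $e_1$. The caps are the two remaining forks, as in the middle of Figure~\ref{fig:trees}.

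We claim that $\Lambda$ is fibered. Cut $M$ into a solid torus, two copies of $\Sigma\times I$ containing $L_3$ and $L_2$, and a second solid torus. By~\eqref{eq:W}, each of the pairs
\[ (p_1\alpha,\,W)\qquad\text{and}\qquad(-W,\,q_1\beta)\]
is linearly independent. Their sums are $-[L_3]$ and $-[L_2]$, so Lemma~\ref{lem:fibration} fibers the complement of $\Lambda$ in the two middle pieces. Both fibrations restrict to $-\la\cdot,W\ra$ on the common torus. On the other two tori they restrict to $\la\cdot,p_1\alpha\ra$ and $-\la\cdot,q_1\beta\ra$, and these extend over the solid tori with meridian disks as fibers. This proves the claim. Moreover, the fiber $F_0$ can be oriented to have the same oriented boundary as $F$, so the two surfaces are homologous.

By Lemma~\ref{lem:fiber}, $\K(\Gamma)$ is a stabilization of the connected surface $\K'$ in which $F$ is replaced by $F_0$. Near $x_3$, the surface $\K'$ is the tripod surface of a lattice of type $(p_1\alpha,W)$. Taking $v=\alpha$ shows that this lattice is compatible with the fork of type $(p_3\gamma,q_3\alpha)$. Near $x_2$ the type is $(-W,q_1\beta)$, and $v=\beta$ shows compatibility with the fork of type $(p_2\beta,q_2\gamma)$. We absorb both forks and obtain the tree at the right of Figure~\ref{fig:trees}. By Corollary~\ref{cor:legs}, $\K'$ is standard, and so $\K(\Gamma)$ is standard by Lemma~\ref{lem:stab}.
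\end{proof}

\subsection{Two oblique sectors}

\begin{proposition}\label{prop:oblique}
If a crossingless diagram for $\K$ has two oblique sectors, then $\K$ is a stabilization of $\K(\Gamma_0)$ for some lattice $\Gamma_0$, possibly degenerate.
\end{proposition}

\begin{proof}
Assume that $X_1$ and $X_2$ are oblique. Let $m\subset y_1\cup y_2$ be an arc through $o$ that extends beyond the caps of the inessential curves but stops short of the forks. Take the outer side to contain $y_3$. Then $\K$ is presented in $M=\Sigma\times m$, its caps form the filling of $X_3$, and $F$ meets each end of $M$ in one essential curve. We first reduce to the situation in which $\Lambda$ consists of coherently oriented parallel essential curves in the middle torus, with total class $[L_3]$.

If $X_3$ is oblique, we only need to remove the trivial caps by Lemma~\ref{lem:trivial}. In this case the three classes $[L_j]$ are primitive and sum to zero. Three parallel primitive classes cannot sum to zero, so $[L_3]$ is not parallel to $[L_1]$.

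If $X_3$ is meridional, we may assume by symmetry that it is an $\alpha$-sector. Choose a rectangle between $m$ and $e_1$ that contains $y_3$ and no other part of the tree outside $m$. The meridian disks of $X_3$ are fibers of the disk bundle $N$ over this rectangle. We have $k=\pm\la\alpha,[L_1]\ra=\pm q_1\neq0$. By Proposition~\ref{prop:bundle}(1), $\K$ is a stabilization of a connected surface whose caps are coherently oriented fibers, and we can move these fibers back over $y_3$. Here either $[L_3]=0$, or $[L_3]$ is not parallel to $[L_1]$.

If $\Lambda$ is now nonempty, then $[L_1]$ and $[L_2]$ are linearly independent. By Lemma~\ref{lem:fibration}, the exterior $Y$ is fibered, with fiber $F_0=R(\Gamma_0)$ for the lattice $\Gamma_0$ of type $([L_1],[L_2])$. If $\Lambda$ is empty, then $Y=\Sigma\times m$ is fibered by annuli $F_0$ of slope $[L_1]$, and we let $\Gamma_0$ be the corresponding degenerate lattice.

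The group $H_1(Y)$ is generated by the meridians of $\Lambda$ and the curves in one end of $M$. The surfaces $F$ and $F_0$ have the same intersection numbers with these, so they are homologous. Lemma~\ref{lem:fiber} replaces $F$ by $F_0$, and the resulting surface is $\K(\Gamma_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\K$ has a crossingless diagram. If two sectors are meridional, then $\K$ is standard by Proposition~\ref{prop:merid}. If two are oblique, then $\K$ is standard by Propositions~\ref{prop:oblique} and~\ref{prop:lattice} and Lemma~\ref{lem:stab}.

For the converse, it now suffices to produce a crossingless diagram with the degree and genus of each $\C_{d,h}$, and we may assume $d\geq0$. If $L_j$ has $c_j$ components, then $\chi(\K)=c_1+c_2+c_3-b$. For $\C_0$, use a theta graph in a small disk. For $d>0$, use the lattice with classes $d\beta$, $d\gamma$, $d\alpha$, which has $c_j=d$ and $b=d^2$.

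To raise the genus, draw two concentric squares in a face of the diagram. Label the sides of each square alternately $\aaa$ and $\bbb$, giving corresponding sides of the two squares different labels, and join corresponding corners by arcs of $\ccc$. This planar bipartite diagram has $b=4$ and $(c_1,c_2,c_3)=(2,1,1)$. Cut one of its outer $\aaa$-arcs and a nearby $\aaa$-arc of the original diagram, and reconnect the ends by two disjoint arcs. Each $L_j$ changes by an isotopy and the addition of inessential circles, so we again have a crossingless shadow diagram of the same degree. The number $b$ increases by $4$ and $c_1+c_2+c_3$ increases by $2$. Hence the genus increases by one.
\end{proof}

\section{Classifying hexagonal lattice diagrams}\label{sec:hex}

By Proposition~\ref{prop:lattice}, identifying the surface of a lattice only requires computing its genus. Reversing the orientation if necessary, assume $d\geq0$. By~\eqref{eq:d},
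\[ D:=\la[L_1],[L_2]\ra=d^2-p_1q_1-p_2q_2-p_3q_3.\]
Integers $p_j,q_j$ that satisfy~\eqref{eq:d} come from a lattice exactly when $D\neq0$, and then $b=|D|$. The lattice is a shadow diagram exactly when $\min(|p_j|,|q_j|)\leq1$ for each $j$. Write $x^-=\max(-x,0)$.

\begin{lemma}\label{lem:h}
If $d>0$, then $\K(\Gamma)$ is isotopic to $\C_{\pm d,h}$, where
\[ h=D^-+\sum_{j=1}^3\big((p_jq_j)^--p_j^--q_j^-\big).\]
\end{lemma}

\begin{proof}
The filling of the $j$th sector has Euler characteristic $|p_j|+|q_j|-|p_jq_j|$. Therefore
\[ \chi(\K(\Gamma))=\sum_j\big(|p_j|+|q_j|-|p_jq_j|\big)-|D|.\]
On the other hand,
\[ \chi(\C_d)=3d-d^2=\sum_j(p_j+q_j-p_jq_j)-D.\]
The second quantity exceeds the first by $2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
Suppose first that $d\geq3$. If $|q_j|\leq1$, then $p_{j+1}\geq2$ by~\eqref{eq:d}, and so $|q_{j+1}|\leq1$. Thus either every $|q_j|\leq1$ or every $|p_j|\leq1$. The two cases are exchanged by a transposition of coordinates, so we may assume that
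\[ p_j=\eps_j\in\{-1,0,1\},\qquad q_j=d-\eps_{j+1}.\]
Then $D=d^2-d\sum\eps_j+\sum\eps_j\eps_{j+1}$. This equals $d^2-3d+3$ if every $\eps_j=1$, and it is at least $d^2-2d-1$ otherwise. So $D>0$, and every triple $(\eps_1,\eps_2,\eps_3)$ gives a hexagonal lattice diagram. By Lemma~\ref{lem:h},
\[ h=\sum_{j:\ \eps_j=-1}(d-1-\eps_{j+1}).\]
Up to cyclic permutation there are eleven triples, and they give the following values.
\[
\begin{array}{l|c}
(\eps_1,\eps_2,\eps_3)&h\\ \hline
(0,0,0),\ (1,0,0),\ (1,1,0),\ (1,1,1)&0\\
(-1,1,0),\ (-1,1,1)&d-2\\
(-1,0,0),\ (-1,0,1)&d-1\\
(-1,-1,1)&2d-2\\
(-1,-1,0)&2d-1\\
(-1,-1,-1)&3d
\end{array}
\]
This proves the theorem for $d\geq3$. The first row and its transpose are the eight families found in~\cite{Z}.

For $d\in\{0,1,2\}$, we must show that every genus occurs. Take
\[ (p_1,q_1)=(d-n,1),\qquad(p_2,q_2)=(d-1,d+1),\qquad(p_3,q_3)=(-1,n).\]
These satisfy~\eqref{eq:d} and the unlink condition, and $D=2n-d+1$. We have $c_1=c_3=1$, while $c_2=2$ if $d=1$ and $c_2=1$ otherwise. For $d=0$ and $n\geq0$, the genus is $n$. For $d\in\{1,2\}$ and $n\geq1$, the genus is $n-1$. All of these surfaces are standard by Theorem~\ref{thm:main}.
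\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Theorem~\ref{thm:hex} shows that (1) implies (2), and (2) implies (3) by definition. If (3) holds, then $\K$ is isotopic to some $\C_{d,h}$ by Theorem~\ref{thm:main}. Since $\K$ minimizes genus, $h=0$.
\end{proof}

\section{Questions}\label{sec:questions}

In $S^4$, it is enough for two of the three pairs in a shadow diagram to be crossingless~\cite{JMMZ}. Our proof needs all three. If one pair has crossings, then its link in $\Sigma\times I$ can be complicated, and Lemma~\ref{lem:fiber} need not apply.

\begin{question}
Suppose a connected oriented surface in $\CP^2$ has a shadow diagram in which the arcs of $\aaa$ cross no other arcs. Must it be standard?
\end{question}

The theorem of~\cite{JMMZ} also covers nonorientable surfaces, whereas we use orientations throughout.

\begin{question}
Which nonorientable surfaces in $\CP^2$ admit crossingless shadow diagrams?
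\end{question}

Finally, Theorem~\ref{thm:sing} identifies the smoothing of a singular lattice surface, but not the singular surface itself. Lemma~\ref{lem:h} can give $h=0$ even when some exponent is negative. For example, the pairs $(p_j,q_j)=(1,-1),(7,3),(3,5)$ define a sphere of degree six with two singular points. Their links are the positive torus knots $T(3,7)$ and $T(3,5)$, and the smoothing is isotopic to $\C_6$.

\begin{question}
If the singularities of a lattice surface are cones on positive torus links and its smoothing is isotopic to $\C_d$ with $d>0$, is the singular surface isotopic to a complex curve?
\end{question}

\end{document}
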